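\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{co}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PX}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\Var}{Var}

\title{Optimal Rates for Sampling\\ Continuous-Time AWGN Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document} \maketitle

\begin{abstract}
When the output of a continuous-time additive white Gaussian noise (AWGN) channel is sampled with period $\delta$, some mutual information is lost. Han and Shamai bounded this loss by $O(\delta^{1/2})$ for stationary inputs without feedback, and by $O(\delta^{1/2-\varepsilon})$ for Lipschitz feedback schemes. We find the optimal rates and constants. With feedback, the loss of an $L$-Lipschitz scheme of finite energy over $[0,T]$ is at most $(1+o(1))L^2T\delta/8$, and the constant $1/8$ is best possible. Without feedback, Gaussian inputs lose the most for a given spectrum, and we obtain the exact first-order behavior of the loss for every input with finite second spectral moment, and for every Gaussian or peak-limited input. For band-limited inputs the loss is of exact order $\delta^2$. The main tool is a two-sided bound on the loss by minimum mean-square errors, valid with or without feedback.
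\end{abstract}

\section{Introduction}

We study the continuous-time AWGN channel
\begin{equation} \label{ct}
Y(t)=\int_0^t X(s)ds+B(t), \qquad 0\le t\le T,
\end{equation}
where $B$ is a standard Brownian motion. The input carries a message $M$ independent of $B$. It has the form $X(s)=g(s,M)$ in the non-feedback case, and
\begin{equation} \label{input}
X(s)=g(s,M,Y_0^s)
\end{equation}
in the feedback case, where $Y_0^s$ is the output up to time $s$. Let $\delta=T/n$, $t_i=i\delta$ and $\Delta_n=\{t_0,\dots,t_n\}$. A receiver that keeps only the samples $Y(\Delta_n)=\{Y(t_0),\dots,Y(t_n)\}$ incurs the \emph{sampling loss}
$$
G_n \triangleq I(M;Y_0^T)-I(M;Y(\Delta_n)).
$$

The convergence $G_n\to0$ was proved by Liu and Han~\cite{LH} and is implicit in the work of Gelfand and Yaglom~\cite{GY}. The best rates known to us are those of Han and Shamai~\cite{HS}, whose statements we quote from the arXiv version. For a stationary input with power spectral density $f$ and no feedback, their Theorem 3.1 gives
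\begin{equation} \label{old}
G_n\le T\sqrt{\delta}\left(\int f(\lambda)|\lambda|d\lambda\right)^{1/2}\left(\int f(\lambda)d\lambda\right)^{1/2},
\end{equation}
hence $G_n\le TP\sqrt{W\delta}$ for power $P$ and bandwidth $W$. With feedback, their Theorem 4.3 gives $G_n=O(\delta^{1/2-\varepsilon})$ for fixed $T$, when $g$ satisfies a Lipschitz condition and a uniform linear growth condition.

We replace both results by optimal ones. For the feedback case (Theorem~\ref{fb}), we keep the Lipschitz condition, with constant $L$, and weaken the growth condition to finiteness of the input energy. We then show that
$$
\limsup_{n\to\infty}\frac{G_n}{\delta}\le\frac{L^2T}{8}, \qquad \liminf_{n\to\infty}\frac{G_n}{\delta}\le\frac{L^2T}{12},
$$
and that neither constant can be lowered. We also give a bound of order $\delta$ that holds for all $n$ and is linear in $T$ under a power constraint.

For the non-feedback case (Theorem~\ref{nfb}), we determine the largest loss compatible with a given spectrum, for every $T$ and $n$. The hypothesis behind (\ref{old}) turns out to give $G_n=o(\delta)$. For band-limited inputs we get $G_n\le TPW^2\delta^2/24$, again with the best constant (Corollary~\ref{band}). It was suggested in~\cite{HS} that a peak-power constraint might speed up the convergence. Our lower bounds show that it does not improve the optimal rates, with or without feedback.

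These results rest on Theorem~\ref{main}, which places $G_n$ between two expressions in the minimum mean-square error (MMSE) of a single process $S$. Without feedback $S$ is the input, and the theorem can be read off the I-MMSE relationship of Guo, Shamai and Verd\'u~\cite{GSV}. With feedback, $S$ is the gradient of the log-likelihood ratio. This gradient was used in the study of Gaussian channels by Zakai~\cite{Za} and by Mayer-Wolf and Zakai~\cite{MZ}. We combine it with Bismut's integration by parts~\cite{Bi} and Gross's logarithmic Sobolev inequality~\cite{Gr}, applied to the Brownian bridges between the samples.

Several neighboring results should be mentioned. Determinant formulas for sampled Gaussian inputs appear in~\cite{LBHS}, and the capacity of sampled channels without feedback is studied in~\cite{CEG}. The distance from a signal to its piecewise constant approximation controls the comparison of regression with white noise in~\cite{BL}. For smooth scalar diffusions, the Fisher information about a drift parameter that is lost by sampling is known to be of order $\delta^2$~\cite{DF,AM,NS}. Corollary~\ref{smooth} is a counterpart of this fact for mutual information, while Theorem~\ref{fb} shows that path-dependent feedback can be a full order worse.

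\section{Notation and Preliminaries} \label{prelim}

Logarithms are natural. The message takes values in a standard Borel space, $g$ is jointly measurable, and $\mathcal F_t$ is the augmentation of $\sigma(M,B_0^t)$. We write $\mu_Z$ for the law of $Z$. Let $C_0$ be the space of continuous functions on $[0,T]$ vanishing at $0$, with the sup-norm $\|\cdot\|$. We identify $y_0^t$ with the stopped path $y(\cdot\wedge t)\in C_0$. The norm and inner product of $H=L^2[0,T]$ are $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$. For a square-integrable random element $U$ of $H$, put
$$
\mmse(U|Z)\triangleq\E\|U-\E[U|Z]\|_2^2=\E\|U\|_2^2-\E\|\E[U|Z]\|_2^2 .
$$

We will refer to the following conditions.
\begin{itemize}
\item[(E)] \textbf{Finite energy:} $\int_0^Tg(t,m,0)^2dt<\infty$ for all $m$, and $\En\triangleq\E\|X\|_2^2<\infty$.
\item[(L1)] \textbf{Lipschitz in the path:} for all $t,m,y,z$,
$$|g(t,m,y_0^t)-g(t,m,z_0^t)|\le L\|y_0^t-z_0^t\|.$$
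\item[(L2)] \textbf{Lipschitz in time and path:} for all $s,t,m,y,z$,
$$|g(s,m,y_0^s)-g(t,m,z_0^t)|\le L(|s-t|+\|y_0^s-z_0^t\|).$$
\end{itemize}
Clearly (L2) implies (L1), and the non-feedback case is (L1) with $L=0$. The Lipschitz condition (d) of~\cite{HS} implies (L2). Their growth condition (e), namely $|g(t,m,y_0^t)|\le L(1+\|y_0^t\|)$, implies (E) by Gronwall's inequality.

Conditions (E) and (L1) are assumed throughout. Picard iteration then gives a unique solution of (\ref{ct})--(\ref{input}) for each value of $M$ and each path of $B$. By Girsanov's theorem (see~\cite[Ch.~7]{LS} and~\cite[Ch.~6]{Ih}), $\mu_{Y|M=m}$ is equivalent to the Wiener measure $\mu_B$ for every $m$, and $I(M;Y_0^T)\le\En/2$. In particular, $\mu_{M,Y}$ is equivalent to $\mu_M\times\mu_Y$. Note also that $B$ is a function of $(M,Y_0^T)$.

Call $C_i=[t_{i-1},t_i)$ the $i$-th \emph{cell}. Let $\Pi$ be the orthogonal projection of $H$ onto the functions that are constant on each cell, and let $Q=\mathrm{Id}-\Pi$. For a finite signed measure $\nu$ on $[0,T]$, let $|\nu|$ be its variation measure, $\|\nu\|_{TV}$ its total variation, and $F_\nu(s)=\nu([s,T])$. Finally, let $w(x)=\{x\}(1-\{x\})\le1/4$, where $\{x\}$ is the fractional part of $x$.

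The next two lemmas are elementary and are proved in Appendix~\ref{appA}.

\begin{lem} \label{proj}
\begin{itemize}
\item[(a)] $\|Qu\|_2^2=\delta^{-1}\sum_i\iint_{t_{i-1}<s<t<t_i}|u(t)-u(s)|^2dsdt$ for $u\in H$.
\item[(b)] If $u$ is absolutely continuous with $u'\in H$, then $\|Qu\|_2\le\delta\|u'\|_2$ and $\delta^{-2}\|Qu\|_2^2\to\|u'\|_2^2/12$.
\item[(c)] We have $\|QF_\nu\|_2^2\le\delta\|\nu\|_{TV}^2/4$ and
$$\delta^{-1}\|QF_\nu\|_2^2-\sum_r\nu(\{r\})^2w(r/\delta)\to0.$$
Moreover, $\|Q\one_{[0,r]}\|_2^2=\delta w(r/\delta)$.
\end{itemize}
\end{lem}

\begin{lem} \label{cond}
Let $U$ be a square-integrable function of $(M,Y_0^T)$, with values in $\mathbb R$ or $H$. Then $\E[U|Y(\Delta_n)]\to\E[U|Y_0^T]$ and $\E[U|M,Y(\Delta_n)]\to U$ in mean square.
\end{lem}

We also need the derivative of $g$ with respect to the feedback. A Lipschitz function on a separable Banach space is G\^ateaux differentiable almost everywhere with respect to any nondegenerate Gaussian measure~\cite{Ph}. Hence, for each $(t,m)$ and $\mu_B$-almost every $y$, there is a signed measure $\nu_{t,m,y}$ on $(0,t]$, of total variation at most $L$, such that
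$$
\lim_{\varepsilon\to0}\frac{g(t,m,(y+\varepsilon h)_0^t)-g(t,m,y_0^t)}{\varepsilon}=\int h\,d\nu_{t,m,y}\qquad\mbox{for all } h\in C_0 .
$$
We set $\nu_{t,m,y}=0$ at all other points. Existence and value of the derivative are decided by countably many directions $h$, so $\nu_{t,m,y}$ is jointly measurable, and it depends on $y$ only through $y_0^t$. Thus $\nu_t\triangleq\nu_{t,M,Y}$ is progressively measurable. It is the derivative at $Y$ for almost every $(t,\omega)$, because $\mu_{Y|M=m}$ is equivalent to $\mu_B$. We define the \emph{score} as the random element of $H$ given by
\begin{equation} \label{score}
S\triangleq X+\int_0^TF_{\nu_t}\,dB(t),\qquad\mbox{that is,}\qquad S(s)=X(s)+\int_s^T\nu_t([s,t])\,dB(t).
\end{equation}
It is a square-integrable function of $(M,Y_0^T)$, and $S=X$ when there is no feedback.

\section{A Two-Sided MMSE Bound}

This section contains the estimate that is common to both cases.

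\begin{thm} \label{main}
Assume (E) and (L1). Then, for any $T$ and $n$,
$$
\mmse(QS|Y_0^T)-\mmse(QS|M,Y(\Delta_n))\;\le\;2G_n\;\le\;\mmse(QS|Y(\Delta_n)).
$$
\end{thm}

\begin{proof}
Let $e_1,e_2,\dots$ be the mean-zero Haar functions of the cells, normalized so as to form an orthonormal basis of $QH$. Put
$$
h_k(t)=\int_0^te_k(s)ds,\qquad V_k=\int_0^Te_k\,dY,\qquad S_k=\langle e_k,S\rangle .
$$
Each $V_k$ is a finite linear combination of values of $Y$, and $Y(\Delta_n),V_1,V_2,\dots$ generate $\sigma(Y_0^T)$. Adding $\varepsilon h_k$ to $Y$ adds $\varepsilon$ to $V_k$, and changes neither $Y(\Delta_n)$ nor the other $V_j$. Fix $N$, and write $V=(V_1,\dots,V_N)$ and $S^N=(S_1,\dots,S_N)$. Let $Z$ stand for either $Y(\Delta_n)$ or $(M,Y(\Delta_n))$.

{\bf Step 1.} We show that for bounded measurable $a$, for $\psi\in C_c^1(\mathbb R^N)$ and for $k\le N$,
\begin{equation} \label{ibp}
\E[a(Z)\,\partial_k\psi(V)]=\E[a(Z)\,\psi(V)(V_k-S_k)].
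\end{equation}
Put $Y^\varepsilon=Y+\varepsilon h_k$ and
$$
u^\varepsilon(t)=\varepsilon e_k(t)-g(t,M,(Y^\varepsilon)_0^t)+g(t,M,Y_0^t).
$$
Then $Y^\varepsilon$ solves (\ref{ct})--(\ref{input}) with $B+\int_0^\cdot u^\varepsilon ds$ in place of $B$. By (L1), $|u^\varepsilon|\le c|\varepsilon|$ for a constant $c$. Let
$$
\Lambda_t^\varepsilon=\exp\left(-\int_0^tu^\varepsilon dB-\frac12\int_0^t(u^\varepsilon)^2ds\right).
$$
By Girsanov's theorem and uniqueness of the solution, the law of $(M,Y^\varepsilon)$ under $\Lambda_T^\varepsilon\,d\PX$ is $\mu_{M,Y}$. So, with $\mathbf e_k$ the $k$-th unit vector of $\mathbb R^N$,
\begin{equation} \label{gir}
\E[a(Z)\psi(V+\varepsilon\mathbf e_k)\Lambda_T^\varepsilon]=\E[a(Z)\psi(V)].
\end{equation}
As $\varepsilon\to0$, $u^\varepsilon(t)/\varepsilon$ converges boundedly and almost everywhere to
$$
e_k(t)-\int h_k\,d\nu_t=e_k(t)-\langle e_k,F_{\nu_t}\rangle .
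$$
Also $\E(\Lambda_t^\varepsilon-1)^2\le e^{c^2\varepsilon^2T}-1\to0$. By the It\^o isometry, the following convergence holds in mean square:
$$
\frac{\Lambda_T^\varepsilon-1}{\varepsilon}=-\int_0^T\Lambda_t^\varepsilon\frac{u^\varepsilon(t)}{\varepsilon}dB(t)\to-\int_0^T\big(e_k(t)-\langle e_k,F_{\nu_t}\rangle\big)dB(t)=-(V_k-S_k).
$$
The last equality uses $dB=dY-Xdt$. Differentiating (\ref{gir}) at $\varepsilon=0$ gives (\ref{ibp}).

{\bf Step 2.} Let $\gamma$ be the standard Gaussian measure on $\mathbb R^N$, let $D(\cdot\|\cdot)$ denote relative entropy, and put $\mathcal D(Z)=\E[D(\mu_{V|Z}\|\gamma)]$. We show that
\begin{equation} \label{two}
\E\big|\E[S^N|Z]\big|^2\le2\mathcal D(Z)\le\E\big|\E[S^N|Z,V]\big|^2 .
\end{equation}
Under $\mu_M\times\mu_B$, the vector $V$ has law $\gamma$ and is independent of $Z$. By absolute continuity, $\mu_{V|Z=z}$ has a density $p_z$ with respect to $\gamma$. Let $\rho_z(v)=\E[S^N|Z=z,V=v]$. Applying (\ref{ibp}) to a countable dense family of test functions, we find that for almost every $z$,
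$$
\nabla p_z=\rho_z\,p_z
$$
in the sense of distributions. The Gaussian logarithmic Sobolev inequality~\cite{Gr} states that $\int p\log p\,d\gamma\le\frac12\int|\nabla p|^2p^{-1}d\gamma$ for a weakly differentiable probability density $p$. This gives the upper bound in (\ref{two}).

Letting $\psi$ increase to $1$ through cutoff functions in (\ref{ibp}), we get $\E[V|Z]=\E[S^N|Z]$. If a law $\pi$ has mean $b$, then
$$
D(\pi\|\gamma)=D(\pi\|\gamma(\cdot-b))+|b|^2/2\ge|b|^2/2 .
$$
This gives the lower bound in (\ref{two}).

{\bf Step 3.} By the chain rule,
$$
I(M;V|Y(\Delta_n))=\mathcal D(M,Y(\Delta_n))-\mathcal D(Y(\Delta_n)).
$$
Applying (\ref{two}) to both terms, and then the conditional Jensen inequality, we obtain
\begin{align*}
2I(M;V|Y(\Delta_n))&\le\E|S^N|^2-\E\big|\E[S^N|Y(\Delta_n)]\big|^2,\\
2I(M;V|Y(\Delta_n))&\ge\E\big|\E[S^N|M,Y(\Delta_n)]\big|^2-\E\big|\E[S^N|Y_0^T]\big|^2 .
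\end{align*}
Now let $N\to\infty$. Mutual information is continuous along increasing $\sigma$-algebras, so the left sides tend to $2G_n$. By Parseval's identity, the right sides tend to the two bounds in the theorem.
\end{proof}

When the score is smooth, the two bounds agree to first order.

\begin{co} \label{smooth}
Assume (E) and (L1). If $S$ has an absolutely continuous version with $\E\|S'\|_2^2<\infty$, then
$$
\lim_{n\to\infty}\frac{G_n}{\delta^2}=\frac1{24}\mmse(S'|Y_0^T).
$$
\end{co}

\begin{proof}
Define $A_nv=\delta^{-1}Q\int_0^\cdot v\,ds$ for $v\in H$. By Lemma~\ref{proj}(b), $A_n$ has norm at most $1$ and $\|A_nv\|_2^2\to\|v\|_2^2/12$. Since $Q$ annihilates constants,
$$
\delta^{-2}\mmse(QS|Z)=\E\|A_n(S'-\E[S'|Z])\|_2^2
$$
for any $Z$. By Lemma~\ref{cond} and dominated convergence, this tends to $\mmse(S'|Y_0^T)/12$ for $Z=Y(\Delta_n)$ and for $Z=Y_0^T$. It tends to $0$ for $Z=(M,Y(\Delta_n))$. The claim follows from Theorem~\ref{main}.
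\end{proof}

\section{The Non-Feedback Case}

In this section there is no feedback, so we may take $M=X_0^T$. The input is centered and stationary, with $\E[X(u)X(u+v)]=\int f(\lambda)e^{iv\lambda}d\lambda$ for an integrable $f\ge0$. Let $K$ be its covariance operator on $H$, which has trace $T\int f(\lambda)d\lambda$. Put
$$
\kappa(x)=1-\frac{\sin^2x}{x^2},\qquad \Phi_n=\frac T2\int f(\lambda)\,\kappa(\lambda\delta/2)\,d\lambda .
$$
The average of $e^{i\lambda t}$ over a cell has modulus $|\sin(\lambda\delta/2)/(\lambda\delta/2)|$. Therefore $\|Qe^{i\lambda\cdot}\|_2^2=T\kappa(\lambda\delta/2)$ and $\E\|QX\|_2^2=2\Phi_n$. We will use the bound $\kappa(x)\le\min\{1,x^2/3\}$, and the fact that $\kappa(x)/x^2\to1/3$ as $x\to0$.

\begin{thm} \label{nfb}
For the channel (\ref{ct}) with an input as above, the following hold.
\begin{itemize}
\item[(a)] For any $T$ and $n$,
\begin{equation} \label{gauss}
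G_n\le\frac12\log\frac{\det(\mathrm{Id}+K)}{\det(\mathrm{Id}+\Pi K\Pi)}\le\Phi_n,
\end{equation}
and the first inequality is an equality for the Gaussian input. Consequently, if $\int f(\lambda)|\lambda|^\alpha d\lambda<\infty$ for some $0<\alpha\le2$, then
$$
\frac{G_n}{T}\le\frac12\left(\frac{\delta}{\sqrt{12}}\right)^\alpha\int f(\lambda)|\lambda|^\alpha d\lambda .
$$
If $\alpha<2$, then moreover $G_n/T=o(\delta^\alpha)$ as $\delta\to0$, uniformly in $T$.
\item[(b)] If $0<\int f(\lambda)\lambda^2d\lambda<\infty$, then for fixed $T$,
$$
\lim_{n\to\infty}\frac{G_n}{\delta^2}=\frac1{24}\int_0^T\E\big[(X'(t)-\E[X'(t)|Y_0^T])^2\big]dt>0 .
$$
\item[(c)] If $\int f(\lambda)\lambda^2d\lambda=\infty$, and the input is either Gaussian or bounded by a constant $A$, then $G_n/\Phi_n\to1$ for fixed $T$.
\end{itemize}
\end{thm}

\begin{proof}
Here $S=X$ is a function of $M$, so Theorem~\ref{main} yields
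\begin{equation} \label{sandwich}
2\Phi_n-\E\|\E[QX|Y_0^T]\|_2^2\le2G_n\le2\Phi_n .
\end{equation}

(a) We use the conditional maximum entropy argument, as in~\cite{Th}. Let $U$ be the vector of the increments $(Y(t_i)-Y(t_{i-1}))/\sqrt\delta$, and let $V$ be as in the proof of Theorem~\ref{main}. Then $(U,V)$ consists of the coordinates of $X$ in an orthonormal system, plus independent standard Gaussian noise. Its covariance is $\mathrm{Id}+K_N$, where $K_N$ is the compression of $K$ to the span of that system. Let $\hat V$ be the best linear estimate of $V$ from $U$, and let $\Sigma$ be the covariance of $V-\hat V$. With $h$ denoting differential entropy,
$$
I(M;V|U)=h(V|U)-\frac N2\log(2\pi e)\le h(V-\hat V)-\frac N2\log(2\pi e)\le\frac12\log\det\Sigma,
$$
with equality throughout if $X$ is Gaussian. By the Schur complement formula, $\det\Sigma=\det(\mathrm{Id}+K_N)/\det(\mathrm{Id}+\Pi K\Pi)$. Since $K_N\to K$ in trace norm, letting $N\to\infty$ proves the first inequality in (\ref{gauss}) and its equality case. The second inequality is (\ref{sandwich}) for the Gaussian input. The remaining claims follow from $\kappa(\lambda\delta/2)\le(|\lambda|\delta/\sqrt{12})^\alpha$ and dominated convergence.

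(b) The input has an absolutely continuous version with $\E\|X'\|_2^2=T\int f(\lambda)\lambda^2d\lambda$, so Corollary~\ref{smooth} gives the limit. If the limit were zero, $X'$ would almost surely equal a function of $Y_0^T$. The same would then hold under the equivalent measure $\mu_M\times\mu_Y$, so $X'$ would be deterministic. Being centered, it would vanish, contrary to the hypothesis.

(c) We first check that the density $r$ of $\mu_{M,Y}$ with respect to $\mu_M\times\mu_Y$ is square-integrable. Suppose $X$ is Gaussian, and let $k_j$ be the eigenvalues of $K$. In an eigenbasis the channel splits into independent Gaussian pairs with squared correlations $k_j/(1+k_j)$. Hence $\iint r^2d\mu_Md\mu_Y=\prod_j(1+k_j)<\infty$. Suppose instead $|X|\le A$, and let $p_x=d\mu_{Y|M=x}/d\mu_B$. The Cameron--Martin formula gives $\int p_x^2p_{x'}^{-1}d\mu_B=\exp\|x-x'\|_2^2$. By the convexity of $p\mapsto1/p$,
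$$
\iint r^2d\mu_Md\mu_Y\le\iint\exp\|x-x'\|_2^2\,d\mu_M(x)d\mu_M(x')\le e^{4A^2T}.
$$

In both cases, $\xi\mapsto\E[\xi|Y_0^T]$ is thus a Hilbert--Schmidt operator on $L^2(\sigma(M))$. The correspondence $e^{it\lambda}\mapsto X(t)$, $t\in[0,T]$, is an isometry on a closed subspace of the complex space $L^2(f\,d\lambda)$. Composing the projection onto that subspace with these two maps, we get a compact operator $\mathcal T$ on $L^2(f\,d\lambda)$ with $\mathcal T(e^{it\lambda})=\E[X(t)|Y_0^T]$. By compactness, the norm $\eta_R$ of $\mathcal T$ on functions supported in $\{|\lambda|>R\}$ tends to $0$ as $R\to\infty$.

Now $\E[(QX)(s)|Y_0^T]=\mathcal Tq_s$, where $q_s(\lambda)=(Qe^{i\lambda\cdot})(s)$. Splitting $q_s$ at $|\lambda|=R$, using $\|\mathcal T\|\le1$ and integrating over $s$, we get
$$
\E\|\E[QX|Y_0^T]\|_2^2\le\frac{TR^2\delta^2}{6}\int f(\lambda)d\lambda+4\eta_R^2\Phi_n .
$$
By Fatou's lemma, $\Phi_n/\delta^2\to\infty$. Letting $n\to\infty$ and then $R\to\infty$, we see that the left side is $o(\Phi_n)$. Part (c) now follows from (\ref{sandwich}).
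\end{proof}

The next corollary gives the true effect of over-sampling a band-limited input.

\begin{co} \label{band}
Suppose that $f$ vanishes outside $(-W,W)$ and that $\int f(\lambda)d\lambda\le P$. Then, for any $T$ and $n$,
$$
G_n\le\frac{TPW^2\delta^2}{24}.
$$
For every nonzero such input, $G_n$ is of exact order $\delta^2$ as $n\to\infty$. No constant smaller than $1/24$ is valid for all $T,P,W$.
\end{co}

\begin{proof}
Only the last claim does not follow at once from Theorem~\ref{nfb}. Take $X$ Gaussian with power $P$. In the eigenbasis of $K$, the MMSE of the $j$-th coordinate of $X$ is $1/(1+k_j)$ times its variance, and $k_j\le PT$. The estimation errors are independent, so every linear functional of $X$ has MMSE at least $1/(1+PT)$ times its variance. Theorem~\ref{nfb}(b) then gives
$$
\lim_{n\to\infty}\frac{G_n}{\delta^2}\ge\frac{T\int f(\lambda)\lambda^2d\lambda}{24(1+PT)}.
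$$
Now concentrate $f$ near $\pm W$ and let $P\to0$.
\end{proof}

\begin{rem}
Part (a) with $\alpha=1$, together with $G_n\le\frac T2\int f(\lambda)d\lambda$, implies (\ref{old}). The exponents in (a) are optimal: by (c), the Gaussian input with $f(\lambda)=(1+|\lambda|)^{-1-\beta}$, $0<\beta<2$, has loss of exact order $\delta^\beta$. Part (c) also shows that a peak-limited input with $\int f(\lambda)\lambda^2d\lambda=\infty$ asymptotically loses as much as the worst input with the same spectrum. For example, the random telegraph signal with covariance $Pe^{-a|v|}$ has $G_n\sim PaT\delta/6$, by Lemma~\ref{proj}(a).
\end{rem}

\section{The Feedback Case}

We now allow feedback. Split the derivative $\nu_t$ into its atom at the present time and its restriction to the strict past:
$$
\sigma_t\triangleq\nu_t(\{t\}),\qquad\nu_t^\circ\triangleq\nu_t|_{(0,t)},\qquad R(s)\triangleq X(s)-\int_0^s\sigma_t\,dB(t).
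$$
The atom $\sigma_t$ plays the role of the vertical derivative of functional It\^o calculus~\cite{CF}. We have $F_{\nu_t}=\sigma_t\one_{[0,t]}+F_{\nu_t^\circ}$ and $\int_s^T\sigma_tdB=\int_0^T\sigma_tdB-\int_0^s\sigma_tdB$. Since $Q$ annihilates constants, (\ref{score}) gives
\begin{equation} \label{split}
QS=QR+\int_0^TQF_{\nu_t^\circ}\,dB(t).
\end{equation}
The following lemma, proved in Appendix~\ref{appB}, says that the first term is negligible. It requires no smoothness beyond (L2).

\begin{lem} \label{key}
Assume (E) and (L2). Then $\E\|QR\|_2^2=o(\delta)$ as $n\to\infty$.
\end{lem}

Our main result is the following.

\begin{thm} \label{fb}
Assume (E) and (L2).
\begin{itemize}
\item[(a)] For any $T$ and $n$,
$$
G_n\le L^2T\delta+\tfrac12L^2(T+\En)\delta^2 .
$$
In particular, if $\En\le PT$, then $G_n/T\le L^2\delta+\frac12L^2(1+P)\delta^2$.
\item[(b)] Fix $T$, $g$ and the law of $M$. As $n\to\infty$,
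\begin{equation} \label{atoms}
\frac{G_n}{\delta}\le\frac12\,\E\int_0^T\sum_{r<t}\nu_t(\{r\})^2\,w(r/\delta)\,dt+o(1).
\end{equation}
Consequently,
$$
\limsup_{n\to\infty}\frac{G_n}{\delta}\le\frac{L^2T}{8},\qquad\liminf_{n\to\infty}\frac{G_n}{\delta}\le\frac{L^2T}{12},
$$
and $G_n=o(\delta)$ if $\nu_t^\circ$ has no atoms for almost every $(t,\omega)$.
\item[(c)] Both constants in (b) are best possible. For any $L,T,A,\varepsilon>0$, there is a scheme with
$$\limsup_{n\to\infty}G_n/\delta\ge(1-\varepsilon)L^2T/8,$$
and there is a scheme with
$$\liminf_{n\to\infty}G_n/\delta\ge(1-\varepsilon)L^2T/12.$$
Both schemes satisfy (E), (L2), conditions (d) and (e) of~\cite{HS}, and the peak constraint $|g|\le A$.
\end{itemize}
\end{thm}

\begin{proof}
We proceed in four steps.

{\bf Step 1.} We prove (a). By Theorem~\ref{main}, $2G_n\le\E\|QS\|_2^2$. By (\ref{score}), the It\^o isometry and Lemma~\ref{proj}(c),
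\begin{equation} \label{general}
\sqrt{2G_n}\le\big(\E\|QX\|_2^2\big)^{1/2}+\frac L2\sqrt{T\delta}.
\end{equation}
For $s<t$ in the cell $C_i$, (L2) and the Cauchy--Schwarz inequality give
$$
|X(t)-X(s)|\le L\left(t-s+\Big((t-s)\int_{C_i}X^2dr\Big)^{1/2}+\sup_{s\le r\le t}|B(r)-B(s)|\right).
$$
The supremum has second moment at most $2(t-s)$, since each one-sided maximum has second moment $t-s$. Over the triangle $\{t_{i-1}<s<t<t_i\}$, the integrals of $t-s$ and $(t-s)^2$ are $\delta^3/6$ and $\delta^4/12$. Lemma~\ref{proj}(a) and Minkowski's inequality therefore give
$$
\big(\E\|QX\|_2^2\big)^{1/2}\le L\left(\delta\sqrt{T/12}+\delta\sqrt{\En/6}+\sqrt{T\delta/3}\right).
$$
Hence
\begin{equation} \label{explicit}
\sqrt{2G_n}\le L\left(\Big(\frac12+\frac1{\sqrt3}\Big)\sqrt{T\delta}+\delta\sqrt{T/12}+\delta\sqrt{\En/6}\right).
\end{equation}
Part (a) follows from $(x+y+z)^2\le x^2/0.6+y^2/0.1+z^2/0.3$ and $(\frac12+\frac1{\sqrt3})^2<1.2$.

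{\bf Step 2.} We prove (b). The second term in (\ref{split}) has mean square $\E\int_0^T\|QF_{\nu_t^\circ}\|_2^2dt\le L^2T\delta/4$. So Lemma~\ref{key} gives
$$
2G_n\le\E\int_0^T\|QF_{\nu_t^\circ}\|_2^2\,dt+o(\delta).
$$
Lemma~\ref{proj}(c) and bounded convergence now yield (\ref{atoms}). The bound on the upper limit follows from $w\le1/4$ and $\sum_r\nu_t(\{r\})^2\le L^2$.

For the lower limit, recall that $r/\delta=nr/T$. The average $N^{-1}\sum_{n\le N}w(nr/T)$ tends to $1/6$ if $r/T$ is irrational, by equidistribution. It tends to $(1-q^{-2})/6$ if $r/T$ has reduced denominator $q$. Averaging (\ref{atoms}) over $n\le N$ and using dominated convergence, we get
$$
\liminf_{n\to\infty}\frac{G_n}{\delta}\le\limsup_{N\to\infty}\frac1N\sum_{n\le N}\frac{G_n}{T/n}\le\frac{L^2T}{12}.
$$

{\bf Step 3.} We compute the loss for a family of schemes. Let $M$ have a non-atomic law on $(0,T)$. Let $\phi$ be continuously differentiable with $\phi(0)=0$ and $|\phi'|\le L$, and put
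\begin{equation} \label{example}
g(t,m,y_0^t)=\phi(y(t\wedge m)).
\end{equation}
The sender thus follows the output until time $M$ and then holds its value. Since $g$ is an $L$-Lipschitz function of the stopped path evaluated at $m$, conditions (d) and (e) of~\cite{HS} hold, and so do (E) and (L2). We claim that
\begin{equation} \label{exact}
\frac{G_n}{\delta}=\frac12\,\E\big[\phi'(Y(M))^2\,(T-M)\,w(M/\delta)\big]+o(1).
\end{equation}

The measure $\nu_t^\circ$ is zero for $t\le M$, and is a mass $\phi'(Y(M))$ at $M$ for $t>M$. So the upper bound in (\ref{exact}) is (\ref{atoms}). For the lower bound, put $J=\phi'(Y(M))(B(T)-B(M))$. By (\ref{split}) and Lemma~\ref{key},
$$
\E\|QS-J\,Q\one_{[0,M]}\|_2^2=o(\delta).
$$
By Lemma~\ref{cond}, $\E[J|M,Y(\Delta_n)]\to J$ in mean square. With Lemma~\ref{proj}(c), this gives
\begin{equation} \label{first}
\E\|\E[QS|M,Y(\Delta_n)]\|_2^2=\delta\,\E[J^2w(M/\delta)]+o(\delta).
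\end{equation}

On the other hand, $\E[J\one_{[0,M]}|Y_0^T]=F_{\hat\nu}$, where $\hat\nu$ is the random signed measure $\hat\nu(C)=\E[J\one_{\{M\in C\}}|Y_0^T]$. It is absolutely continuous with respect to the posterior law of $M$, hence with respect to $\mu_M$, so it has no atoms. Also $\E\|\hat\nu\|_{TV}^2\le\E J^2<\infty$. By Lemma~\ref{proj}(c) and dominated convergence,
\begin{equation} \label{second}
\E\|\E[QS|Y_0^T]\|_2^2=o(\delta).
\end{equation}
The lower bound of Theorem~\ref{main} is the difference of (\ref{first}) and (\ref{second}). Since $\E[J^2|\mathcal F_M]=\phi'(Y(M))^2(T-M)$, the claim (\ref{exact}) follows.

{\bf Step 4.} We prove (c). Take $\phi(x)=A\sin(Lx/A)$ in (\ref{example}), and suppose $M\le b$. Then $\phi'(x)^2\ge L^2(1-L^2x^2/A^2)$ and $\E[Y(M)^2|M]\le2b+2A^2b^2$. If $b$ is small enough, (\ref{exact}) therefore gives
$$
\frac{G_n}{\delta}\ge(1-\varepsilon)\frac{L^2T}{2}\,\E[w(M/\delta)]-o(1).
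$$
If $M$ is uniform on $(0,b)$, then $\E[w(M/\delta)]\to1/6$, which gives the second scheme.

For the first scheme, let $\xi_k$ be independent fair bits, and put
$$
M=T\sum_{k\ge k_0}\left(2^{-k^2}+\xi_k2^{-k^2-k}\right),
$$
with $k_0$ so large that $M\le b$. The law of $M$ is non-atomic. Take $n=2^{j^2-1}$ with $j\ge k_0$. In $M/\delta=nM/T$, the terms with $k<j$ are integers, and the remaining terms add up to $1/2+O(2^{-j})$. So $\E[w(M/\delta)]\to1/4$ along this sequence.
\end{proof}

\begin{rem}
For $\phi(x)=Lx$ and $M$ uniform on $(0,T)$, (\ref{exact}) gives $G_n\sim L^2T\delta/24$. So the order $\delta$ is attained by a scheme that is linear in the feedback. For the first scheme of Step 4 with $\varepsilon<1/3$, parts (b) and (c) show that $G_n/\delta$ has no limit.
\end{rem}

\begin{rem}
The bound (\ref{general}) uses only (E) and (L1). It gives $G_n=O(\delta)$ whenever $\E\|QX\|_2^2=O(\delta)$. This covers delayed feedback such as $X(t)=\phi(M,Y((t-d)^+))$ with $\phi$ uniformly Lipschitz in its second argument, which (L2) excludes.
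\end{rem}

\begin{rem}
Suppose $X(t)=b(t,M,Y(t))$ satisfies (E) and (L2). Then $\nu_t^\circ=0$, so $G_n=o(\delta)$. If in addition $b$ is $C^{1,2}$ in $(t,y)$, then It\^o's formula gives
$$
S'=\partial_tb+b\,\partial_yb+\tfrac12\partial_y^2b,
$$
evaluated at $(t,M,Y(t))$. When this process is square-integrable, Corollary~\ref{smooth} gives the limit of $G_n/\delta^2$.

Corollary~\ref{smooth} also applies to the continuous-time Schalkwijk--Kailath scheme~\cite{SK,Ih}, in which $M$ is standard Gaussian and
$$
X(t)=\sqrt Pe^{Pt/2}M-P\int_0^te^{P(t-s)/2}dY(s).
$$
Condition (L1) follows from an integration by parts. We have $dX=-\frac P2Xdt-PdB$ and $F_{\nu_t}(s)=-Pe^{P(t-s)/2}\one_{\{s\le t\}}$, so $S(s)=e^{P(T-s)/2}X(T)$. The variable $X(T)$ has variance $P$ and is independent of $Y_0^T$. Hence $G_n\sim P^2(e^{PT}-1)\delta^2/96$.
\end{rem}

\section{Concluding Remarks}

In every case considered here, the sampling loss is governed by how well the score can be approximated by step functions. Without feedback, this is a question about the regularity of the input. With feedback, the roughness that the input inherits from the current noise cancels in the score. What remains at order $\delta$ comes from the dependence of the sender on individual past values of the output that fall between two samples.

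We leave two questions open. First, the constants in Theorem~\ref{fb}(b) are optimal for a fixed scheme, which is the setting of~\cite{HS}. If the scheme may change with $n$ while its energy stays bounded, the optimal order is still $\delta$. By Theorem~\ref{fb}(c) and (\ref{explicit}), the best asymptotic constant in front of $L^2T\delta$ then lies between $1/8$ and $0.59$, but we have not determined it. Second, Theorem~\ref{nfb}(c) gives the exact asymptotics for rough inputs only when they are Gaussian or bounded. Its proof needs only the compactness of the operator $\mathcal T$, and it would be interesting to characterize the inputs for which the conclusion holds.

\section*{Appendices} \appendix

\section{Proofs of Lemmas~\ref{proj} and~\ref{cond}} \label{appA}

\begin{proof}[Proof of Lemma~\ref{proj}]
Part (a) is the identity $\Var\xi=\frac12\E|\xi-\xi'|^2$, with $\xi'$ an independent copy of $\xi$, applied on each cell.

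For (b), insert $|u(t)-u(s)|^2\le(t-s)\int_{C_i}|u'|^2$ into (a) to get $\|Qu\|_2^2\le\delta^2\|u'\|_2^2/6$. If $u\in C^1[0,T]$, the limit follows from (a), the uniform continuity of $u'$, and $\iint_{0<s<t<\delta}(t-s)^2dsdt=\delta^4/12$. The general case follows by approximating $u'$ in $H$ and using the bound just proved.

For (c), the function $Q\one_{[0,r]}$ is supported on the cell containing $r$, and a direct computation gives $\|Q\one_{[0,r]}\|_2^2=\delta w(r/\delta)$. So $k(r,r')=\langle Q\one_{[0,r]},Q\one_{[0,r']}\rangle$ satisfies $|k|\le\delta/4$ and vanishes when $|r-r'|\ge\delta$. Since $F_\nu=\int\one_{[0,r]}\,\nu(dr)$, we have
$$
\|QF_\nu\|_2^2=\iint k(r,r')\,\nu(dr)\nu(dr')\le\frac\delta4\|\nu\|_{TV}^2 .
$$
The diagonal contributes $\delta\sum_r\nu(\{r\})^2w(r/\delta)$. The rest is bounded in absolute value by $\frac\delta4(|\nu|\times|\nu|)(\{0<|r-r'|<\delta\})$, which is $o(\delta)$.
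\end{proof}

\begin{proof}[Proof of Lemma~\ref{cond}]
By expanding in a basis of $H$, we may assume that $U$ is real. The piecewise linear interpolation of $Y(\Delta_n)$ converges uniformly to $Y$. Hence, for bounded continuous $b$ on $C_0$, the variable $b(Y)$ is a mean-square limit of functions of $Y(\Delta_n)$. Such variables are dense in $L^2(\sigma(Y_0^T))$, so the orthogonal projections onto the subspaces $L^2(\sigma(Y(\Delta_n)))$ converge strongly to the projection onto $L^2(\sigma(Y_0^T))$. The second claim follows in the same way, using finite sums of products $a(M)b(Y)$ with $a$ bounded and measurable.
\end{proof}

\section{Proof of Lemma~\ref{key}} \label{appB}

Put $a_1=0$ and $a_i=\delta^{-1}\int_{C_{i-1}}\sigma_tdt$ for $i\ge2$. Then $|a_i|\le L$, and $a_i$ is a function of $(M,Y_0^{t_{i-1}})$. For $s\in C_i$, let
$$
\zeta_s=|\sigma_s-a_i|+|\nu_s|([t_{i-1},s))\le2L .
$$
The step function with values $a_i$ converges to $\sigma$ in $H$, by the continuity of translations in $L^2$. Also $|\nu_s|([s-\delta,s))\to0$ for every $s$. By bounded convergence,
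\begin{equation} \label{zeta}
\int_0^T\E[\zeta_s^2]\,ds\to0 .
\end{equation}

Fix a cell $C_i$, and write $\tau=t_{i-1}$ and $\En_i=\E\int_{C_i}X^2dt$. Let $\beta(r)=B(r)-B(\tau)$ for $r\in[\tau,t_i]$. Let $\tilde Y$ be the path that equals $Y$ on $[0,\tau]$ and $Y(\tau)+\beta$ on $[\tau,t_i]$. By Girsanov's theorem, the laws of $(M,Y_0^{t_i})$ and $(M,\tilde Y_0^{t_i})$ are equivalent, and the relative entropy of the first with respect to the second is $\En_i/2$. By Pinsker's inequality, the probabilities they assign to any event differ by at most $\sqrt{\En_i}/2$.

For $s\in C_i$, let $\tilde\nu_s$ and $\tilde\zeta_s$ be $\nu_s$ and $\zeta_s$ evaluated at $(M,\tilde Y)$ instead of $(M,Y)$. Then $\E[\tilde\zeta_s^2]\le\E[\zeta_s^2]+2L^2\sqrt{\En_i}$. Since $\delta\sum_i\sqrt{\En_i}\le\delta\sqrt{n\En}\to0$, (\ref{zeta}) gives
\begin{equation} \label{zetatilde}
\int_0^T\E[\tilde\zeta_s^2]\,ds\to0 .
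\end{equation}

For $s\in C_i$, define
$$
\Psi_s=g(s,M,\tilde Y_0^s)-g(s,M,Y_0^\tau)-a_i\beta(s),
$$
where the second term is $g(s,M,\cdot)$ evaluated at the path stopped at $\tau$. Conditionally on $\mathcal F_\tau$, $\Psi_s$ is a $2L$-Lipschitz function of the Brownian path $\beta$ on $[\tau,s]$, and it vanishes at $\beta=0$. Its derivative in a direction $h$ with $h(\tau)=0$ and $h'\in L^2$ is almost surely
$$
\int_\tau^s\big(\tilde\nu_s([r,s])-a_i\big)h'(r)\,dr .
$$
The Gaussian Poincar\'e inequality bounds the variance of a Lipschitz function of a Brownian path by the mean square of its Cameron--Martin gradient~\cite[Ch.~5]{Bo}. Thus
\begin{equation} \label{poincare}
\Var(\Psi_s|\mathcal F_\tau)\le\E\left[\left.\int_\tau^s\big(\tilde\nu_s([r,s])-a_i\big)^2dr\,\right|\mathcal F_\tau\right]\le\delta\,\E[\tilde\zeta_s^2|\mathcal F_\tau].
\end{equation}

We must also control the conditional mean of $\Psi_s$. Fix $\varepsilon>0$, and let $p_\varepsilon>0$ be the probability that a standard Brownian motion stays in $[-\varepsilon,\varepsilon]$ up to time $1$. The event $\{\sup_{\tau\le r\le s}|\beta(r)|\le\varepsilon\sqrt\delta\}$ is independent of $\mathcal F_\tau$ and has probability at least $p_\varepsilon$. On this event, $|\Psi_s|\le2L\varepsilon\sqrt\delta$. Averaging the inequality $|\E[\Psi_s|\mathcal F_\tau]|\le|\Psi_s|+|\Psi_s-\E[\Psi_s|\mathcal F_\tau]|$ over the event, we get
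$$
|\E[\Psi_s|\mathcal F_\tau]|\le2L\varepsilon\sqrt\delta+\big(\Var(\Psi_s|\mathcal F_\tau)/p_\varepsilon\big)^{1/2}.
$$
Together with (\ref{poincare}), this gives
$$
\E[\Psi_s^2]\le8L^2\varepsilon^2\delta+(1+2/p_\varepsilon)\,\delta\,\E[\tilde\zeta_s^2].
$$
Integrate over $s$, apply (\ref{zetatilde}), and let $\varepsilon\to0$. We obtain
\begin{equation} \label{psi}
\int_0^T\E[\Psi_s^2]\,ds=o(\delta).
\end{equation}

Finally, for $s\in C_i$,
\begin{align*}
R(s)-R(\tau)=\Psi_s&+\big[g(s,M,Y_0^s)-g(s,M,\tilde Y_0^s)\big]\\
&+\big[g(s,M,Y_0^\tau)-g(\tau,M,Y_0^\tau)\big]+\int_\tau^s(a_i-\sigma_t)\,dB(t).
\end{align*}
By (L2), the two brackets are at most $L\int_{C_i}|X|dt$ and $L\delta$ in absolute value. Their mean squares, integrated over $s\in[0,T]$, are therefore at most $L^2\En\delta^2$ and $L^2T\delta^2$. For the stochastic integral, the same quantity is at most $\delta\int_0^T\E[\zeta_t^2]dt$, which is $o(\delta)$ by (\ref{zeta}). Combining these bounds with (\ref{psi}), we conclude that
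$$
\E\|QR\|_2^2\le\sum_i\int_{C_i}\E\big[(R(s)-R(t_{i-1}))^2\big]ds=o(\delta).
$$
This proves the lemma. \qed

\end{document}
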